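# On Integrability of (2+1)-Dimensional Perturbed KdV Equations with Sources of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbed KdV system is studied with an arbitrary polynomial source, of any order in $x$ and at most linear in $u_y$ and its $x$-derivatives. All sources that pass the Painlevé test are found explicitly. They are proven to be exactly the sources that admit a 4×4 Lax pair generalizing the one found by Sakovich for the Ma–Fuchssteiner system. For sources of odd weight without $u_y$, the test is equivalent to the existence of Kodama's first-order normal form.

&nbsp;

Ma and Fuchssteiner [1] obtained from a two-scale perturbation of the KdV equation the system
$$u_t=u_{xxx}+6uu_x,\tag{1}$$
$$v_t=v_{xxx}+6(uv)_x+F\tag{2}$$
with the source $F=3(u_{xx}+u^2)_y$. Sakovich [2] showed that this system passes the Painlevé test and has a 4×4 Lax pair. Later, Ma [3] studied its Hamiltonian structures and higher analogues, and its reductions entered the list of coupled KdV equations in [4]. For sources without $y$-derivatives, Kodama's normal form theory [5, 6] finds obstacles to integrability, which have been computed at the first few weights. We know of no earlier description of the sources of arbitrary order that pass the Painlevé test. The closest result of this kind is Treves' characterization of the conserved densities of (1) by residues [7].

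In this letter, we give such a description. We write down a list of sources, carry out the singularity analysis for them, and construct their Lax pairs. Then we prove that no other source has either property, and compare the result with the normal form theory.

Put $w=u_y$. Let $\mathcal A_0$ consist of the complex polynomials in $u,u_x,\dots$, let $\mathcal A_1$ consist of the linear forms in $w,w_x,\dots$ with coefficients in $\mathcal A_0$, and let $\mathcal A=\mathcal A_0\oplus\mathcal A_1$. We write $D$, or a prime, for the total $x$-derivative, and $T$ for the total $t$-derivative by virtue of (1). Both $u^{(j)}$ and $w^{(j)}$ have *weight* $j+2$ and *degree* 1. Equation (2) reads $\ell v=F$, where
$$\ell=T-D^3-6D\circ u,\qquad \tilde\ell=T-D^3-6uD,\tag{3}$$
$$g\,\ell v+v\,\tilde\ell g=T(gv)-D(gv''-g'v'+g''v+6ugv).\tag{4}$$
The Gelfand–Dikii polynomials $\gamma_j$ of weight $2j+2$ and the KdV flows $K_j$ are defined [8] by
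$$\gamma_{-1}=\tfrac12,\qquad \gamma_{j+1}'=\gamma_j'''+4u\gamma_j'+2u'\gamma_j,\qquad K_j=\gamma_j'.\tag{5}$$
Thus $\gamma_0=u$ and $\gamma_1=u''+3u^2$. It is well known that $\tilde\ell\gamma_j=0$ and $\ell K_j=\ell w=0$.

A conservation law is a pair $(\rho,\sigma)$ with $T\rho=D\sigma$, and we name it by its density $\rho$. The density $\gamma_j$ has the flux $\sigma_j=3\gamma_{j+1}-2\gamma_j''-6u\gamma_j$, the density $\partial_y\gamma_j$ has the flux $\partial_y\sigma_j$, and the flux of $\gamma_jw$ is given by (4). Put
$$\{X,\rho\}=(\sigma-\rho''-6u\rho)X-3(\rho X')',\quad\text{so that}\quad \ell(qX)=q\,\ell X+\{X,\rho\}\tag{6}$$
for a potential $q$ with $q_x=\rho$, $q_t=\sigma$. Let $\mathcal S$ be the space spanned by $\ell\mathcal A$ and by
$$1,\quad \gamma_i,\quad \partial_y\gamma_i,\quad w\gamma_i,\quad K_i,\quad \{K_i,\gamma_j\},\quad \{K_i,\partial_y\gamma_j\},\quad \{w,\gamma_j\}\qquad(i,j\ge0).\tag{7}$$
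A source $\ell G$ is removed by the change $v\to v+G$. The terms $\{K_i,\gamma_j\}$ come from Kodama's transformations [5, 6], and the terms $\{w,\gamma_j\}$ are first orders of the deformations by conservation laws in [9].

**Theorem.** *For $F\in\mathcal A$, the following are equivalent:*

*(a) the system (1)–(2) passes the Painlevé test;*

*(b) it has a Lax pair of the form (15) below;*

*(c) $F\in\mathcal S$.*

We begin with the singularity analysis, in its Weiss–Kruskal form [10]. Where $u$ is regular, (2) is a linear equation in Kovalevskaya form. Therefore only the singular branch of (1) matters:
$$u=-2z^{-2}+a_0+\sum_{j\ge2}a_jz^j,\qquad z=x-x_0(y,t),\qquad x_{0,t}=-6a_0,\quad a_{0,t}=-6a_3,\tag{8}$$
where $x_0,a_2,a_4$ are arbitrary functions of $y,t$. For Laurent series $v=\sum v_mz^m$ and $F=\sum f_mz^m$, equation (2) becomes
$$-(m+3)(m-2)(m-4)v_m+v_{m-3,t}-6(m-2)\sum_{j\ge2}a_jv_{m-2-j}=f_{m-3}.\tag{9}$$
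*The system passes the test* if (9) has a formal Laurent solution for every $x_0,a_2,a_4$.

Variations of (8) solve the homogeneous equation with arbitrary $v_{-3},v_2,v_4$. A system that passes therefore has expansions with six arbitrary functions. It also has a unique *normalized* solution, with $v_{-3}=v_2=v_4=0$, whose coefficients are fixed differential polynomials in $x_0,a_2,a_4$.

Let us prove that (c) implies (a). Suppose that $F=O(z^{-5})$ and $f_{-4}=f_{-1}=0$. Then (9) gives $v_{-2}=-f_{-5}/24$, $v_{-1}=0$ and $v_0=-f_{-3}/24$. The only compatibility condition left is
$$f_1=v_{1,t}+\tfrac12(a_2f_{-3}+a_4f_{-5}),\qquad v_1=-\tfrac1{288}f_{-5,t}-\tfrac1{12}f_{-2}.\tag{10}$$
A Laurent solution of $\tilde\ell g=0$, such as $\gamma_j$, satisfies
$$-m(m+2)(m-5)g_m+g_{m-3,t}-6\sum_{j\ge2}(m-2-j)a_jg_{m-2-j}=0.$$
Hence $g=O(z^{-2})$ and
$$g_{-1}=0,\quad g_{-2,t}=-12g_1,\quad 2g_2=-a_2g_{-2},\quad g_{1,t}=-24g_4-12a_4g_{-2}.\tag{11}$$
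Put $\xi=x_{0,y}$, so that $\xi_t=-6a_{0,y}$. The sources $g$, $\partial_yg$ and $wg$ have $f_{-4}=f_{-1}=0$ and the following coefficients.

| $F$ | $g$ | $\partial_yg$ | $wg$ |
|---|---|---|---|
| $f_{-5}$ | $0$ | $0$ | $-4\xi g_{-2}$ |
| $f_{-3}$ | $0$ | $2\xi g_{-2}$ | $-4\xi g_0$ |
| $f_{-2}$ | $g_{-2}$ | $g_{-2,y}$ | $a_{0,y}g_{-2}-4\xi g_1$ |
| $f_1$ | $g_1$ | $g_{1,y}-2\xi g_2$ | $a_{0,y}g_1+a_{3,y}g_{-2}-\xi(4g_4+2a_2g_0+4a_4g_{-2})$ |
| $v_1$ | $-g_{-2}/12$ | $-g_{-2,y}/12$ | $(\xi g_1-a_{0,y}g_{-2})/6$ |

In each column, (10) follows from (8) and (11). This settles the first four entries of (7).

For $F=\ell G$ take $v=G$, and for $F=K_i$ take $v=tK_i$. The densities $\gamma_j$ and $\partial_y\gamma_j$ have zero residue, so they have Laurent potentials $q$; the constant of integration is chosen to make $q_t=\sigma$. By (6), $v=qX$ solves (2) for each of the three brackets in (7). Thus every source in $\mathcal S$ passes the test.

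Next we construct the Lax pairs. Put $b=4\lambda+2u$. Equation (1) is the compatibility condition of
$$\Phi_x+A\Phi=0,\quad \Phi_t+B\Phi=0,\qquad A=\begin{pmatrix}0&u-\lambda\\-1&0\end{pmatrix},\quad B=\begin{pmatrix}-u'&u''+b(u-\lambda)\\-b&u'\end{pmatrix}.\tag{12}$$
As in [2], we add the first variation of (12). If $u-\lambda$ and $b$ vary by $M$ and $N$, it is
$$\Psi_x+A\Psi+\begin{pmatrix}0&M\\0&0\end{pmatrix}\Phi=0,\qquad \Psi_t+B\Psi+\begin{pmatrix}-\frac12N'&\frac12N''+(u-\lambda)N+bM\\-N&\frac12N'\end{pmatrix}\Phi=0.\tag{13}$$
Since (1) reads $u_t=Eb$ with $E=\frac12D^3+2(u-\lambda)D+u'$, the additional compatibility condition is $TM=EN+2b'M+bM'$, that is, $\ell M=E(N-2M)$.

Take $\mu,\nu\in\mathcal A[\lambda]$, a conservation law $(r_1,s_1)$ in $\mathcal A_0[\lambda]$, and a conservation law $(r_2,s_2)$ in $\mathcal A[\lambda]$. With their potentials $q_1,q_2$, put
$$M=v+\mu+q_1w-q_2,\qquad N=2M+\nu+6q_2.\tag{14}$$
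The two matrices in (13) are then $\hat M+q_1A_y+q_2A_\lambda$ and $\hat N+q_1B_y+q_2B_\lambda$, where $\hat M,\hat N$ contain no potentials. The column $\Omega=(\Phi,\ \Psi-q_1\Phi_y-q_2\Phi_\lambda)$ satisfies the 4×4 system with local coefficients
$$\Omega_x+S(r_1\Omega_y+r_2\Omega_\lambda)+P\Omega=0,\qquad \Omega_t+S(s_1\Omega_y+s_2\Omega_\lambda)+Q\Omega=0,\tag{15}$$
$$S=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad P=\begin{pmatrix}A&0\\\hat M&A\end{pmatrix},\qquad Q=\begin{pmatrix}B&0\\\hat N&B\end{pmatrix}.$$
This is a Lax pair of (1)–(2) precisely when
$$F=E\nu-\ell\mu-\{w,r_1\}-C(r_2),\qquad C(\rho):=-\ell q-6Eq=12\lambda\rho-\sigma-2\rho''-6u\rho.\tag{16}$$
The choice $r_1=1$, with all other data zero, gives the pair of [2] with its spectral parameters equal to $-\lambda$ and $0$. The terms with $\Omega_\lambda$ describe a variable spectral parameter in the sense of [11].

Let $\mathcal L$ be the $\mathbb C[\lambda]$-module of all right-hand sides of the first equation in (16). The conservation law $(0,1)$ shows that $1,w\in\mathcal L$. For $j\ge-1$ we have
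$$\begin{aligned}C(\gamma_j)&=3(4\lambda\gamma_j-\gamma_{j+1}),\\ C(\gamma_jw)-\{w,\gamma_j\}&=3(4\lambda\gamma_j-\gamma_{j+1})w,\\ C(\partial_y\gamma_j)&=3\,\partial_y(4\lambda\gamma_j-\gamma_{j+1})+6w\gamma_j.\end{aligned}$$
By induction, $\gamma_i$, $w\gamma_i$ and $\partial_y\gamma_i$ lie in $\mathcal L$.

By (5), the polynomial $b_i=2\sum_{j=-1}^{i-1}(4\lambda)^{i-1-j}\gamma_j$ satisfies $Eb_i=K_i$, so $K_i\in\mathcal L$. For any conservation law $\rho\in\mathcal A[\lambda]$, the expressions $\mu=E(qb_i)-qK_i$ and $\nu=\tilde\ell(qb_i)$ contain no potential. The standard identity $\ell E=E\tilde\ell$ gives
$$\{K_i,\rho\}=\ell(qK_i)=E\nu-\ell\mu\in\mathcal L.\tag{17}$$
Thus (c) implies (b).

We now turn to the converse statements. Triangular Lax pairs can in general represent systems that fail the Painlevé test [12], so both statements need proof. Let $\mathcal C$ denote *either* the space of sources with property (a) *or* the space $\mathcal L\cap\mathcal A$. We know that $\mathcal S\subset\mathcal C$. We shall establish two more properties of $\mathcal C$ and deduce from them that $\mathcal C=\mathcal S$.

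**(I)** *The space $\mathcal C$ is graded by weight and by the splitting $\mathcal A_0\oplus\mathcal A_1$. It is preserved by $\partial/\partial u$ and by the substitutions $\pi_i:w\mapsto K_i$.*

For (a), the scalings and the Galilean transformations permute the series (8). This gives the grading and the invariance under $\partial/\partial u$. Given a series (8) in $x,t$, let $x_0,a_2,a_4$ depend on $y$ so that, at $y=0$, $u_y$ and $K_i$ have the same coefficients of $z^{-3},z^2,z^4$. Both solve $\ell X=0$, so $u_y=K_i$ at $y=0$. Hence $\pi_iF$ passes the test if $F$ does.

For (b), the grading is clear when $\lambda$ is given weight 2. The map $\pi_i$ commutes with $D$ and $T$, and preserves $\mathcal L$ by (17). The derivation $\Gamma=\partial/\partial u+\partial/\partial\lambda$ satisfies $[\Gamma,T]=6D$ and commutes with $\ell$ and $E$. It acts on $\{w,\rho\}$ and $C(\rho)$ by replacing $(\rho,\sigma)$ with the conservation law $(\Gamma\rho,\Gamma\sigma-6\rho)$. This proves (I).

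The second property is the absence of resonant wave scattering, in the sense of Zakharov and Schulman [13]. We derive it from the Painlevé test by residues. A similar link between Melnikov integrals and logarithmic terms is known for ordinary differential equations [14].

Let $e_i=c_i\exp(k_ix+k_i^3t)$ for $0\le i\le n$, and
$$\tau=\sum_{I\subset\{0,\dots,n\}}\ \prod_{i\in I}\frac{e_i}{2k_i^2}\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2=\tau_0+e_0\tau_1,\tag{18}$$
where $\tau_0,\tau_1$ do not contain $e_0$. By Hirota's formula [15], $q=2(\ln\tau)_x$ solves $q_t=q_{xxx}+3q_x^2$. Hence $u=2(\ln\tau_0)_{xx}$ solves (1), and $g=2(e_0\tau_1/\tau_0)_x$ solves $\tilde\ell g=0$. We multiply $c_1$ by $e^y$ and work at $y=0$, so that $w=e_1\,\partial u/\partial e_1$.

Let $R_n$ be the coefficient of $e_0e_1\cdots e_n$ in the power series of $gF$. It is a rational function of the $k_i$, regular when all $k_i$ and $k_i+k_j$ are nonzero.

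**(II)** *If $F\in\mathcal C$ and $n\ge4$, then $R_n$ vanishes on the cone $\Sigma_n=\{\sum_0^nk_i=\sum_0^nk_i^3=0\}$.*

After eliminating $k_0$, the cone is given by
$$\Delta_n:=k_1^3+\dots+k_n^3-(k_1+\dots+k_n)^3=0.$$
Its singular points have all $k_i^2$ equal, so they form finitely many lines. Two factors of $\Delta_n$ would vanish together in dimension at least $n-2\ge2$. Thus $\Delta_n$ is irreducible.

Rational points are Zariski dense in $\Sigma_n$. To see this, put $k_i=p_{i+1}-p_i$ with $p_0=p_{n+1}=0$. The equation becomes $\sum p_ip_{i+1}(p_i-p_{i+1})=0$. Multiplying the $p_i$ with odd $i$ by $\theta$ turns its left side into $\theta^2P_1+\theta P_2$, with linearly independent cubics $P_1,P_2$. The choice $\theta=-P_2/P_1$ defines a rational map $\mathbb C^n\to\Sigma_n$ over $\mathbb Q$, which is the identity at generic points of $\Sigma_n$. The images of rational points are therefore dense. Since $\Sigma_n$ is an irreducible cone, it suffices to prove (II) for integers $k_i$ with distinct nonzero squares and $k_0>0$.

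Suppose that $F$ passes the test. For such $k_i$, the function $gF$ is rational in $\zeta=e^x$ and $\eta=e^t$. The polynomial $\tau_0$ has degree one in each $e_i$, so it has no repeated factor. This remains true after the automorphism $c_i\mapsto c_i\zeta^{k_i}$ of $\mathbb C[c,\zeta,\zeta^{-1}]$. Hence, for generic $c$, the zeros $\zeta\ne0$ of $\tau_0$ are simple for all but finitely many $\eta$.

Take $c$ small and generic. Choose a circle $|\eta|=r$, with $r$ close to 1, that avoids these exceptional values. We compute the mean value of $gF$ over the torus $|\zeta|=1$, $|\eta|=r$.

The lowest power of $\zeta$ in $\tau_0$ comes from the single term $I=\{i:k_i<0\}$. Neither $\tau_1$ nor any derivative of $\tau_0$ contains a lower power. Therefore $gF=O(\zeta^{k_0})$, and $gF\,dx$ has no residue at $\zeta=0$. At each zero of $\tau_0$, the solution $u$ has an expansion (8). With the normalized solution $v$, identity (4) gives
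$$\operatorname{Res}(gF)=\frac{d}{dt}\operatorname{Res}(gv).$$
The normalized solution depends only on the germ of $u$. So the sum of $\operatorname{Res}(gv)$ over the zeros in $0<|\zeta|<1$ is a single-valued function on the circle $|\eta|=r$, and its derivative integrates to zero.

Thus the mean value of $gF$ vanishes. This mean value is a convergent power series in $c$, and its coefficient of $c_0c_1\cdots c_n$ is $R_n$. Hence $R_n=0$.

Now suppose that $F$ has the form (16), and set $\lambda=k_0^2/4$. Then $Eg=0$. Indeed, $Eg$ is $e_0$ times a power series without constant term, and $\ell Eg=E\tilde\ell g=0$. For positive $k_i$, the operator $T-D^3$ annihilates none of its monomials, so it can have no lowest term. The identity extends to all $k_i$ by rationality.

On $\Sigma_n$, the coefficient of $e_0\cdots e_n$ in any $x$- or $t$-derivative is zero. By (4) and the skew-symmetry of $E$, the images of $\ell$ and $E$ contribute nothing to $R_n$. At a generic point of $\Sigma_n$, no nonempty subsum of $k_1,\dots,k_n$ vanishes. So a conservation law without constant terms has a potential $q$ modulo the $e_i^2$, and $\{w,\rho\}=\ell(qw)$ and $C(\rho)=-\ell q-6Eq$ contribute nothing either. Constant conservation laws give only combinations of $1$, $u$, $w$ and $w''+2uw$. These lie in $\mathcal S$ and pass the test, so the first case covers them. This proves (II).

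To use (II), we pass to symbols [8]. By (I), we may take $F$ of a fixed weight $W>0$, in $\mathcal A_0$ or in $\mathcal A_1$. Let $F_d(k_1,\dots,k_d)$ be the coefficient of $e_1\cdots e_d$ in $F$ at $u=e_1+\dots+e_d$, $w=e_1$. This is a homogeneous polynomial of degree $W-2d$. It is symmetric in all arguments if $F\in\mathcal A_0$, and in all but the first if $F\in\mathcal A_1$. Such polynomials correspond bijectively to the terms of degree $d$.

Write $k_I=\sum_{i\in I}k_i$, and let $U_I$ be the coefficient of $\prod_{i\in I}e_i$ in $2(\ln\tau)_{xx}$. Equation (1) gives
$$U_a=1,\qquad U_{ab}=-\frac2{k_ak_b},\qquad U_{abc}=\frac{4(k_a+k_b+k_c)^2}{k_ak_bk_c(k_a+k_b)(k_a+k_c)(k_b+k_c)}.\tag{19}$$
By definition,
$$R_n=\sum\frac{U_J}{k_J}\,F_d(k_{I_1},\dots,k_{I_d})\,U_{I_1}\cdots U_{I_d}.\tag{20}$$
The sum runs over the partitions of $\{0,\dots,n\}$ into blocks $J\ni0$ and $I_1,\dots,I_d$. For $F\in\mathcal A_1$, we require $1\in I_1$.

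If $G$ has lowest degree $d$, then $(\ell G)_d=\Delta_dG_d$. Suppose that $F\in\mathcal C$ has lowest degree $d\ge4$. Then $R_d=F_d/k_0$, so $\Delta_d$ divides $F_d$ by (II). Subtracting some $\ell G$ raises the lowest degree. Since the degree cannot exceed $W/2$, *every $F\in\mathcal C$ of lowest degree at least 4 lies in $\ell\mathcal A$.*

In lower degrees, $\Delta_2=-3k_1k_2(k_1+k_2)$ and $\Delta_3=-3(k_1+k_2)(k_1+k_3)(k_2+k_3)$. Put
$$\alpha(k)=F_2(k,0),\quad \beta(k)=F_2(k,-k),\quad f(k,p)=F_3(k,-k,p),\quad h(k,p)=F_3(p,k,-k).$$
Leading quadratic terms can be removed by some $\ell G$ if $\alpha=\beta=F_2(0,k)=0$. Leading cubic terms can be removed if $f=h=0$.

For even $W$, we restrict these functions by two limits of (II). In both limits, every block in (20) has at most three elements, so (19) suffices. If $k_a\to k$, $k_a+k_b=\varepsilon\to0$ and $k_c\to p\ne0,\pm k$, then
$$U_{abc}\sim\frac{s(k,p)}{\varepsilon},\qquad s(k,p)=\frac{4p}{k^2(k^2-p^2)}.\tag{21}$$

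*First, let $W$ be even and $F_1=0$.* For generic $k,p$, the implicit function theorem gives a curve on $\Sigma_4$ with
$$(k_1,k_2,k_3,k_4,k_0)=(k,\,-k+\varepsilon_1,\,\varepsilon_2,\,p,\,-p+\varepsilon_3),\qquad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(-p^2,\,p^2-k^2,\,k^2)\delta+O(\delta^2).$$
As $\delta\to0$, the terms of (20) behave as follows.

1. For $J=\{0,4\}$, we have $U_J/k_J\sim2/(p^2\varepsilon_3)$. The sum of its cofactors is
$$F_3(k_1,k_2,k_3)+F_2(k_1+k_3,k_2)U_{13}+F_2(k_1,k_2+k_3)U_{23}+F_2(k_1+k_2,k_3)U_{12}.$$
It tends to $Z+2p^2\beta(k)/(k^2(k^2-p^2))$, where
$$Z=F_3(k,-k,0)-\frac2k\frac{d\beta}{dk}+\frac{2\alpha(0)}{k^2}.$$
2. The block $J=\{0,3,4\}$ contributes $-4\beta(k)\varepsilon_1/(p^4\varepsilon_2\varepsilon_3)$ to leading order.
3. Each block $J=\{0,4,c\}$, $c=1,2$, contributes $4\alpha(k)/(p^2(p^2-k^2)\varepsilon_3)$. In $\mathcal A_1$, only $c=2$ occurs.
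4. The block $\{1,2,4\}$ contributes $-\alpha(p)s(k,p)/(p\varepsilon_1)$. In $\mathcal A_0$ this is cancelled by $J=\{0,1,2\}$, which does not occur in $\mathcal A_1$.
5. The remaining unbounded terms arise by adding 3 to a block of a partition of $\{0,1,2,4\}$ in which $\{0,4\}$ is not a block. By (19), $U_{I\cup\{3\}}=-2\varepsilon_2^{-1}U_I\sum_{i\in I}k_i^{-1}+O(1)$. Summing over the blocks gives the factor $k_0^{-1}+k_1^{-1}+k_2^{-1}+k_4^{-1}=O(\delta)$, so these terms have a bounded sum.

Multiplying $R_4=0$ by $p^2\varepsilon_3/2$ and letting $\delta\to0$, we obtain
$$Z-\frac{2\beta(k)}{k^2}+\frac{4\alpha(k)}{p^2-k^2}=0\qquad(F\in\mathcal A_0),\tag{22}$$
$$Z-\frac{2\beta(k)}{k^2}-2\,\frac{\alpha(p)-\alpha(k)}{p^2-k^2}=0\qquad(F\in\mathcal A_1).\tag{23}$$

*Second, let $W$ be even and $F_1=F_2=0$.* Write $f=f^++f^-$, where $f^+$ is even and $f^-$ is odd in each argument. For generic $k,l,p$, take a curve on $\Sigma_5$ with
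$$(k_1,\dots,k_5,k_0)=(k,\,-k+\varepsilon_1,\,l,\,-l+\varepsilon_2,\,p,\,-p+\varepsilon_3),$$
$$(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(l^2-p^2,\,p^2-k^2,\,k^2-l^2)\delta+O(\delta^2).$$
The unbounded terms of (20) are the following.

1. The block $J=\{0,5\}$ contributes $2Y/(p^2\varepsilon_3)$, where $Y=Y(k,l)$ does not depend on $p$.
2. A block $J=\{0,5,c\}$ contributes $4/(p^2(p^2-k_c^2)\varepsilon_3)$ times $F_3$ of the three remaining wave numbers. In $\mathcal A_1$, $c=1$ does not occur.
3. The four blocks $\{3,4,c\}$ cancel at order $1/\delta$, because $s$ is odd in its second argument.
4. In $\mathcal A_0$, the blocks $\{1,2,c\}$ cancel in the same way. In $\mathcal A_1$, they contribute $-[2s(k,l)f^-(l,p)+s(k,p)h(l,p)]/(p\varepsilon_1)$.

For $F\in\mathcal A_0$, the function $f$ is even in both arguments, and we get
$$\frac{4f(l,k)}{p^2-k^2}+\frac{4f(k,l)}{p^2-l^2}+Y=0,\qquad\text{whence } f=0.\tag{24}$$
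For $F\in\mathcal A_1$, put $H_1=2lp\,f^-(l,p)$ and $H_2=p^2h(l,p)$. After clearing denominators, we get
$$(p^2-k^2)H_1+(l^2-k^2)H_2+k^2\Big[h(l,k)(p^2-l^2)+2f^+(k,l)(p^2-k^2)+\tfrac12Y(p^2-k^2)(p^2-l^2)\Big]=0.$$
Since $k$ is arbitrary, both $H_1+H_2$ and $p^2H_1+l^2H_2$ have degree at most 2 in $p^2$. Hence $H_1$ and $h$ have degree at most 1 in $p^2$. Setting $p=l$ gives
$$l^2\big(2f^-(l,l)+h(l,l)\big)+2k^2f^+(k,l)=0.$$
Thus $f^+=0$ and $2f(l,l)+h(l,l)=0$. But $f(l,l)=h(l,l)$ by the symmetry of $F_3$, so both vanish. The degree bounds now give
$$f=0,\qquad h(l,p)=\text{const}\cdot l^{W-8}(p^2-l^2),\tag{25}$$
with $h=0$ if $W=6$.

We also need the low-degree symbols of some elements of $\mathcal S$. Let $\kappa$ denote the sum of the arguments. For $G\in\mathcal A_0$,
$$(\ell G)_d=\Delta_dG_d+6\sum_{a<b}(k_a+k_b)\,G_{d-1}(k_a+k_b,\dots)-6\kappa\sum_aG_{d-1}(\dots,\widehat{k_a},\dots).\tag{26}$$
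The linear term of $\gamma_j$ is $u^{(2j)}$. From $\tilde\ell\gamma_j=0$, its quadratic symbol is $2(\kappa^{2j+1}-k_1^{2j+1}-k_2^{2j+1})/(k_1k_2\kappa)$. Therefore
$$\beta=(4j+2)k^{2j-2}\quad\text{for }\gamma_j,\ j\ge1.\tag{27}$$
Directly from the definitions,
$$\{K_i,u\}_2=-3\kappa(k_1^{2i+2}+k_2^{2i+2}),\qquad \{w,u\}_2=-3\kappa k_1,\qquad(\ell w^{(m)})_2=6\kappa(\kappa^m-k_1^m).\tag{28}$$

For $j\ge1$, put $\rho_j=\gamma_j-u^{(2j)}$, with the flux $\sigma_j-Tu^{(2j-1)}$. By (6), replacing $\gamma_j$ by $\rho_j$ changes the brackets in (7) by elements of $\ell\mathcal A$. The new brackets have lowest degree 3, and their cubic symbols equal $\Delta_3(qX)_3$. With $\theta_j=-3(4j+2)k^{2j-2}(p^2-k^2)$, this gives
$$\begin{aligned}&\{K_i,\rho_j\}:&&f=p^{2i+1}\theta_j;\\ &\{K_i,\partial_y\rho_j\}:&&f=p^{2i+1}\theta_j,\quad h=0;\\ &\{w,\rho_j\}:&&f=0,\quad h=\theta_j.\end{aligned}\tag{29}$$
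The polynomials $p^{2i+1}\theta_j$ span all polynomials that are even in $k$, odd in $p$, and zero at $k=p$.

Now we reduce any $F\in\mathcal C$ to lowest degree at least 4 by subtracting elements of $\mathcal S$. There are four cases.

*Case 1: $F\in\mathcal A_0$, $W$ even.* A multiple of some $\gamma_j$ removes the linear term. Then (22) gives $\alpha=0$ and $Z=2\beta/k^2$. We claim that $\beta=0$, by induction on $W$. For $W\le4$ this follows from $\alpha=0$. For larger $W$, the polynomial $\partial F/\partial u\in\mathcal C$ has no linear term, and its function $\beta$ is $F_3(k,-k,0)$. This vanishes by the induction hypothesis. So $k\,d\beta/dk+\beta=0$, and the polynomial $\beta$ is zero. The quadratic terms can now be removed. After that, (24) allows us to remove the cubic terms.

*Case 2: $F\in\mathcal A_0$, $W$ odd.* A multiple of some $K_i$ removes the linear term. For $W\le5$, only a multiple of $\ell u=-6uu_x$ can remain. Let $W=2m+5$ with $m\ge1$. Here $\beta=0$ by parity, and $\{K_{m-1},u\}$ removes $\alpha$. So we may assume that $F_2=0$.

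The function $f$ is even in $k$ and odd in $p$. By (29), we only have to remove $f(p,p)$. Let $G^*$ be $u^{(2m)}$ plus the quadratic term with the symbol
$$G^*_2=2(\kappa^{2m}-k_1^{2m}-k_2^{2m})/(k_1k_2).$$
By (26), $\ell G^*$ has no linear or quadratic terms, and
$$(\ell G^*)_3(p,-p,p)=6p\,[2G^*_2(2p,-p)-G^*_2(p,p)-2G^*_2(p,-p)]=-24p^{2m-1}\neq0.$$
So a multiple of $\ell G^*$ removes $f(p,p)$.

*Case 3: $F\in\mathcal A_1$, $W$ odd.* Let $F_1=ck^{W-2}$. The polynomial $\pi_iF\in\mathcal C\cap\mathcal A_0$ has even weight, and its function $\beta$ equals $2k^{2i+1}F_2(k,-k)$. Case 1 and (27) give
$$F_2(k,-k)=c\,(W+2i)\,k^{W-4}\quad\text{for all } i\ge0.$$
Hence $c=0$ and $\beta=0$. Applied to $\pi_0F$, Case 1 also gives $\alpha=0$. For $W\le5$, this means that $F=0$. For $W\ge7$, a multiple of $\ell w^{(W-5)}$ removes $F_2(0,k)$ without changing $\alpha$ and $\beta$. So we may assume that $F_2=0$.

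Then (24) for $\pi_iF$ reads
$$k^{2i+1}[f(k,p)-f(-k,p)]+p^{2i+1}h(k,p)=0.$$
Taking $i=0,1$, we find that $h=0$ and that $f$ is even in $k$, hence odd in $p$. Moreover, $f(p,p)=h(p,p)=0$. The second line of (29) therefore removes $f$.

*Case 4: $F\in\mathcal A_1$, $W$ even.* A multiple of some $\partial_y\gamma_j$ removes the linear term. For $W\le4$, only a multiple of $w\gamma_0$ can remain. Let $W=2m+4$ with $m\ge1$, so that $\alpha$ is a multiple of $k^{2m}$. If $m\ge2$, then $\alpha=0$ by (23). If $m=1$, then $\{w,u\}$ removes $\alpha$.

Next, $w\gamma_m$, whose quadratic symbol is $k_2^{2m}$, removes $\beta$. Then $\ell w^{(2m-1)}$ removes $F_2(0,k)$. Neither step undoes an earlier one, so we may assume that $F_2=0$. By (25), $f=0$, and the third line of (29) removes $h$.

In every case $F\in\mathcal S$. This completes the proof of the theorem.

Let us compare the result with the earlier work. The Ma–Fuchssteiner source is $3\,\partial_y\gamma_1-12\,w\gamma_0$. It is one member of the family $F=au_{xxy}+buu_y$, which passes the test and has a Lax pair for all constants $a,b$. The list (7) also contains sources of even weight without $u_y$, such as $u_{xx}+3u^2$, which lie outside the odd-weight class treated in [6]. On the other hand, the four cases above show that $u_{xx}$, $u^2$, $u_{xy}$ and $u^2u_y$ fail the test and have no Lax pair (15). So does $u^3u_x$, whose symbol is not divisible by $\Delta_4$.

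For $F\in\mathcal A_0$ of odd weight, the theorem and (6) say that the test is passed exactly when a Kodama substitution
$$v\to v+G+\sum c_{ij}K_i\,D^{-1}\gamma_j,\qquad G\in\mathcal A_0,$$
reduces the source to a multiple of a KdV flow. We can also count the conditions. Let $W=2m+5\ge7$, put $\rho_0=u$, and consider a relation
$$cK_{m+1}+\sum_{j=0}^{m-1}c_j\{K_{m-1-j},\rho_j\}+\ell(c^*G^*+G)=0,$$
where $G$ has no linear term. Examine in turn the linear term, $\alpha$, the quadratic symbol, $f(p,p)$, $f$, and the lowest term of $G$. We find $c=0$, $c_0=0$, $G_2=0$, $c^*=0$, all $c_j=0$, and $G=0$. Consequently, at weight $W$ the Painlevé test imposes exactly
$$d(W)-d(W-3)-\tfrac12(W-3)$$
independent linear conditions, where $d(n)$ is the number of partitions of $n$ into parts greater than 1. For $W=7,9,11,13,15$, this gives $0,1,3,7,14$. The first four numbers agree with the numbers of conditions for approximate conservation laws in [6, Proposition 3.1].

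The theorem concerns the first order of perturbation. Higher orders, and sources that are nonlinear in $u_y$ or contain higher $y$-derivatives, remain to be classified.
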